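\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathbb M}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\restriction}}

\begin{document}

\title[Exact big Ramsey degrees of 3-uniform hypergraphs]{Exact big Ramsey degrees of 3-uniform hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the embeddings of a finite hypergraph $\A$ into the random 3-uniform hypergraph $\R$ with finitely many colours. The \emph{big Ramsey degree} of $\A$ is the largest number of colours that may be impossible to avoid by passing to a copy of $\R$ inside $\R$.

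Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena announced in 2019 that this degree counts certain pairs of trees. We show that their list is too long as printed, add the two missing conditions, and prove that the corrected list gives the exact degrees. The only external tool is Milliken's tree theorem. A single consequence of it yields both the upper and the lower bound.
\end{abstract}

\maketitle

\section{Introduction}

For hypergraphs $\A$ and $\B$, let $\binom{\B}{\A}$ be the set of embeddings $\A\to\B$. The arrow $\B\longrightarrow(\B)^{\A}_{k,l}$ means that every $k$-colouring $\chi$ of $\binom{\B}{\A}$ admits an embedding $f\colon\B\to\B$ for which $\chi(f\circ e)$ takes at most $l$ values as $e$ ranges over $\binom{\B}{\A}$. The least $l$ that works for all finite $k$ is the \emph{big Ramsey degree} of $\A$ in $\B$. The same definition applies to other structures. The degrees in the order of the rationals were found by Devlin~\cite{Devlin}, and those in the Rado graph by Sauer~\cite{Sauer} and by Laflamme, Sauer and Vuksanovic~\cite{LSV}. In both cases they count binary trees with linearly ordered nodes.

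\medskip

A description of this kind for the random 3-uniform hypergraph $\R$ was announced, without proof, by Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena~\cite[Theorem~5.3]{Announcement}. The same authors later proved that the degrees are finite~\cite{Finite}, but the exact values were still listed as open in~\cite[Problem~7.2]{Languages}. Hu~\cite{Hu} recently obtained, for a much wider class of structures, a formula which expresses the degree as a minimum over all self-embeddings. It does not identify the types attaining the minimum. Hu also reports that Hubi\v cka, Kone\v cn\'y and Zucker~\cite{HKZ} have announced a characterisation for $\R$ by hypergraph diaries, with Ramsey and unavoidability theorems. We know that work only from Hu's account. We therefore cannot compare it with ours, and we claim no priority for the characterisation itself.

We give a short and complete proof of an explicit formula for the degree of every finite hypergraph (Theorem~\ref{thm:main}). The formula is not literally the one in~\cite{Announcement}, because \emph{that statement is false as printed}. It gives an upper bound for colourings of copies, and the bound is strict already for three vertices (Remark~\ref{rem:compare}). Two further conditions on the trees make it exact.

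The proof is short for two reasons. First, we code the trees by matrices in such a way that passing to a subhypergraph amounts to deleting rows and columns. The upper bound then needs no closure process and no estimate of envelopes. Second, the lower bound needs no separate theory of large sets. The lemma that gives the upper bound also makes an arbitrary embedding preserve the order in which the trees branch. It remains only to correct left and right, one node at a time.

The two trees come from~\cite{Announcement}. The tree of matrices and the way Milliken's theorem is applied to it come from~\cite{Finite}: Lemmas~\ref{lem:ramsey} and~\ref{lem:envelope} are versions of the valuation tree and envelope arguments of that paper, see also~\cite{Languages,Hu}. The word \emph{diary} is taken from~\cite{Binary}. The idea of using a Ramsey theorem in the proof of a lower bound also has precedents, see~\cite{Posets,Survey}.

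\section{Preliminaries}

All hypergraphs are 3-uniform, non-empty and at most countable. Embeddings preserve both hyperedges and non-hyperedges, and $\E$ denotes the set of hyperedges of the hypergraph at hand. We use the standard fact that every hypergraph embeds into $\R$.

A \emph{tree} is a partial order with a least element, the \emph{root}, in which the predecessors of each node form a finite chain. Immediate successors are called \emph{sons}. The meet of $a$ and $b$ is $a\wedge b$; in particular $a\wedge a=a$. In a \emph{plane tree}, every node lies below or is a leaf, and every \emph{inner} (non-leaf) node has exactly two sons, a left one and a right one. This orders the leaves from left to right. We also allow the empty plane tree.

\medskip

Let $T_1,\ldots,T_d$ be finitely branching trees without leaves. A \emph{strong subtree} of $(T_1,\ldots,T_d)$ of height $n\leq\omega$ is a tuple of subsets $V_i\subseteq T_i$ obtained as follows. Choose levels $\ell_0<\ell_1<\cdots$, $n$ in number and common to all the trees. Choose one node of each $T_i$ on level $\ell_0$. Then, for every chosen node on level $\ell_j$ with $j+1<n$ and for each of its sons, choose exactly one node on level $\ell_{j+1}$ which extends that son.

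\begin{theorem}[Milliken~\cite{Milliken}, see also~\cite{DK}]\label{thm:milliken}
Let $n$ be finite. For every finite colouring of the strong subtrees of $(T_1,\ldots,T_d)$ of height $n$, there is a strong subtree of height $\omega$ such that all strong subtrees of height $n$ contained in it have the same colour.
\end{theorem}

\section{Big Ramsey degrees of the 3-uniform hypergraph}

Imagine that the vertices of a hypergraph are revealed one by one. Two vertices not yet revealed become distinguishable when some revealed pair forms a hyperedge with just one of them. This gives a tree like the one known from the Rado graph. Likewise, two pairs become distinguishable when some revealed vertex forms a hyperedge with just one of them. A diary records the order in which these things happen.

\begin{definition}
A \emph{vertex tree} of a hypergraph $\A$ is a plane tree $T^0$ whose leaves are the vertices of $\A$, together with a linear order $\prec$ of its nodes which extends the tree order.

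A \emph{pair} is a tuple $(a,b)$ of vertices with $a\prec b$. Its \emph{sign} is $+$ if $a$ is to the left of $b$, and $-$ otherwise. Pairs $(a,b)$ and $(a,d)$ are \emph{twins} if $a\prec b\wedge d$.
\end{definition}

Being twins is an equivalence relation, and twins have the same sign. We use a pair as a name for its class.

\begin{definition}\label{def:diary}
A \emph{diary} of $\A$ consists of a vertex tree $T^0$, plane trees $T^+$ and $T^-$ whose leaves are the twin classes of sign $+$ and $-$ respectively, and an extension of $\prec$ to a linear order, finite or of type $\omega$, on the set of \emph{events}. The events are the vertices of $\A$ and the inner nodes of the three trees. In comparisons, a leaf $(a,b)$ of $T^\pm$ takes the position of $a$. We require the following, where $p=(a,b)$ and $q=(c,d)$ are any pairs of the same sign.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The order $\prec$ extends the tree orders of $T^+$ and $T^-$.
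\item\label{D2} If $p$ and $q$ are not twins, then $p\wedge q\prec a\wedge c$ and $p\wedge q\prec b\wedge d$.
\item\label{D3} If $x\prec p\wedge q$ is a vertex, then $\{x,a,b\}\in\E\iff\{x,c,d\}\in\E$.
\end{enumerate}
Diaries which differ only in the names of inner nodes are identified.
\end{definition}

A finite hypergraph has finitely many diaries. A diary of $\B$ induces a diary on each subhypergraph: keep its vertices, the classes of its pairs, and their meets. Thus, once a diary of $\B$ is fixed, each embedding $e\colon\A\to\B$ determines a diary of $\A$, which we call the \emph{diary of $e$}.

\begin{theorem}\label{thm:main}
The big Ramsey degree of a finite 3-uniform hypergraph $\A$ in $\R$ is the number of diaries of $\A$. If copies of $\A$ are coloured instead of embeddings, the degree is the number of isomorphism types of these diaries.
\end{theorem}

\begin{example}
Let $\A$ have three vertices, so that \ref{D3} says nothing. We count diaries with $a\prec b\prec c$. Let $r\prec s$ be the inner nodes of $T^0$.

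There are four vertex trees with $a\prec s$, and each has two twin classes. In two of these trees the signs differ. In the other two the signs agree, the meet of the classes precedes $r$, and either class may be on the left. This gives $2+2\cdot2=6$ diaries.

Now let $s\prec a$. Each of the six left-to-right orders of $a,b,c$ belongs to two vertex trees. If $a$ or $c$ is in the middle, exactly two pairs share a sign. Their meet must precede $r$ in one vertex tree and $s$ in the other, giving $4\cdot(1+2)\cdot2=24$ diaries. If $b$ is in the middle, all three pairs share a sign, and there are 12 plane trees on them. The root always precedes $r$. The other inner node has two admissible positions in four of these trees, and one in the other eight. This gives $4\cdot16=64$ diaries.

Hence a hyperedge has degree $94$ for copies and $6\cdot94=564$ for embeddings.
\end{example}

\begin{remark}\label{rem:compare}
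In our terms, \cite[Theorem~5.3]{Announcement} counts isomorphism types of the following variant of a diary. There is a single plane tree on all twin classes, regardless of sign. Conditions \ref{D1} and \ref{D3} are imposed on this tree, but of \ref{D2} only $p\wedge q\prec b\wedge d$ is required. The two missing conditions are thus $p\wedge q\prec a\wedge c$ and the separation of the signs.

Every diary gives such a structure: if both signs occur, join $T^+$ and $T^-$ as the left and right subtrees of a new $\prec$-least node. This map is injective on isomorphism types, so the announced number is an upper bound for colourings of copies. The map is not onto. Take three vertices $a,b,c$ in this order from left to right, and put
\[
a\wedge b\;\prec\;(a,b)\wedge(b,c)\;\prec\;a\;\prec\;b\wedge c\;\prec\;b\;\prec\;c.
\]
This structure is counted in~\cite{Announcement}, but it violates \ref{D2}. So the announced number is too large for three vertices. For colourings of embeddings it fails already for two vertices, where it is $2$ and the degree is $4$.
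\end{remark}

\section{The tree of matrices}

Let $\W$ be the tree of finite $\{0,1\}$-words. Let $\M$ be the tree of \emph{matrices}, that is, of sequences $x=(x_0,\ldots,x_{n-1})$ in which the \emph{row} $x_j$ is a word of length $j$. Both trees are ordered by end-extension $\sqsubseteq$. A node $u$ has \emph{level} $|u|$, its length, and $u\res j$ is its initial segment of length $j$. The sons of $u$ have the form $u\cat\sigma$, where $\sigma$ is a digit if $u\in\W$, and a word of length $|u|$ if $u\in\M$.

Let $\U$ be the hypergraph on $\M$ whose hyperedges are the triples $\{x,y,z\}$ with $|x|<|y|<|z|$ and $z_{|y|}(|x|)=1$.

\begin{definition}
A \emph{stretching} $g$ maps $\W$ to $\W$ and $\M$ to $\M$ in such a way that, for some strictly increasing $\bar g\colon\omega\to\omega$ and all $u$ and $\sigma$,
\[
|g(u)|=\bar g(|u|)\qquad\text{and}\qquad g(u\cat\sigma)\sqsupseteq g(u)\cat g(\sigma).
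\]
Here $g(\sigma)=\sigma$ if $\sigma$ is a digit. It is an \emph{$m$-stretching} if $\bar g(i)=i$ for all $i<m$.
\end{definition}

An $m$-stretching fixes all nodes of level less than $m$ and extends each node of level $m$. The $m$-stretchings are closed under composition. Stretchings are injective, by induction on levels. They are embeddings $\U\to\U$, because for $i<j<|z|$ the row $\bar g(j)$ of $g(z)$ is $g(z_j)$, and the digit of this row at position $\bar g(i)$ is $z_j(i)$. A stretching defined only up to some level can be completed by padding with zeros.

\begin{lemma}\label{lem:ramsey}
Let $c$ be a finite colouring of the $m$-stretchings such that, for some fixed $n$, the colour $c(h)$ depends only on the values of $h$ on levels at most $m+n$. Then there is an $m$-stretching $g$ such that $c(g\circ h)$ is the same for all $m$-stretchings $h$.
\end{lemma}

\begin{proof}
Consider the finitely many trees formed by the extensions of a node of level $m$ in $\W$ or $\M$. A strong subtree $V$ of this tuple, of height $n+1$, determines an $m$-stretching $g_V$ on levels at most $m+n$. Namely, $g_V$ sends a node of level $m$ to the root of $V$ extending it, and sends $u\cat\sigma$ to the node on the next level of $V$ which extends $g_V(u)\cat g_V(\sigma)$. Colour $V$ by $c(g_V)$. Let $V_\infty$ be given by Theorem~\ref{thm:milliken}, and define $g=g_{V_\infty}$ by the same rule.

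Let $h$ be an $m$-stretching and put $k=g\circ h$. Build a strong subtree $V\subseteq V_\infty$ on the levels $\bar k(m),\ldots,\bar k(m+n)$ as follows. Its roots are the nodes $k(u)$ with $|u|=m$. Above a son of the form $k(u)\cat k(\sigma)$ choose $k(u\cat\sigma)$; this is unambiguous since $k$ is injective. Above any other son choose any node of $V_\infty$ on the required level. Then $g_V$ agrees with $k$ on levels at most $m+n$, so $c(k)$ is the colour common to the subtrees of $V_\infty$.
\end{proof}

For $L\subseteq\omega$, let $u[L]$ be obtained from a word $u$ by deleting the positions outside $L$, or from a matrix $u$ by deleting the rows and columns outside $L$. Two nodes \emph{split at} $j$ if $j$ is the first index at which both are defined and they differ.

\begin{lemma}\label{lem:envelope}
Let $X\subseteq\M$ and $L\subseteq\omega$ be finite, and let $Q$ be the set of rows $x_j$ with $x\in X$, $j\in L$ and $j<|x|$. Suppose that $L$ contains the levels of all members of $X$, and every index at which two members of $X$ or two members of $Q$ split. Then some stretching $h$ satisfies $h(x[L])=x$ for all $x\in X$. If $\{0,\ldots,m-1\}\subseteq L$, then $h$ can be taken to be an $m$-stretching.
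\end{lemma}

\begin{proof}
Let $\bar h$ enumerate $L$ and then all larger integers. For $u\in X\cup Q$ and $\ell\in L$ with $\ell\leq|u|$, put
\[
h\bigl((u\res\ell)[L]\bigr)=u\res\ell.
\]
This is well defined, because the deletion keeps distinct nodes $u\res\ell$ distinct. Indeed, two words from $Q$ can split only at an index in $L$. Two matrices from $X$ can split only at an index in $L$, and their rows with this index are then distinct words from $Q$.

The domain of $h$ is closed under initial segments and contains the rows of its matrices, and on this domain $h$ satisfies the definition of a stretching. Extend $h$ to the other nodes level by level, padding with zeros.
\end{proof}

\medskip

We now code a diary $D$ of $\A$ by matrices. Number its events $2,3,4,\ldots$ in the order $\prec$, and call the number $|\nu|$ the \emph{level} of the event $\nu$. A leaf $(a,b)$ of $T^\pm$ has level $|a|$. For a pair $p=(a,b)$, let $w(p)$ be the following word of length $|a|$:
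\begin{itemize}
\item it starts with $01$ if $p$ has sign $+$, and with $10$ if $p$ has sign $-$;
\item it has $1$ at position $|\nu|$ if $p$ lies in the right subtree of an inner node $\nu$ of $T^\pm$;
\item it has $1$ at position $|x|$ if $x\prec a$ is a vertex and $\{x,a,b\}\in\E$;
\item it has $0$ everywhere else.
\end{itemize}
For a vertex $b$, let $\mu_D(b)$ be the matrix of level $|b|$ whose row $j$ is
\begin{itemize}
\item $w(a,b)$, if $j=|a|$ for a vertex $a$;
\item the constant word $1^j$, if $j=|\nu|$ and $b$ lies in the right subtree of an inner node $\nu$ of $T^0$;
\item the constant word $0^j$ otherwise.
\end{itemize}
The first two digits thus tell the two signs and the two constant words apart.

\begin{lemma}\label{lem:code}
The map $\mu_D$ is an embedding $\A\to\U$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Twins have equal words. If $p$ and $q$ have the same sign and are not twins, then $w(p)$ and $w(q)$ split at $|p\wedge q|$, where the left one has the digit $0$.
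\item For vertices $b\neq d$, the matrices $\mu_D(b)$ and $\mu_D(d)$ split at $j=|b\wedge d|$, where the left one has the row $0^j$ and the right one has $1^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\prec a\prec b$, the entry of $\mu_D(b)$ in row $|a|$ and column $|x|$ records whether $\{x,a,b\}\in\E$. So $\mu_D$ is an embedding. Pairs $p,q$ of the same sign lie in the same subtrees of all nodes preceding $p\wedge q$. Together with \ref{D3}, this shows that their words agree below $|p\wedge q|$, and (i) follows. Part (ii) is proved in the same way, since for every vertex $a\prec b\wedge d$ the pairs $(a,b)$ and $(a,d)$ are twins.
\end{proof}

\section{The upper bound}

\begin{lemma}
The hypergraph $\R$ has a diary.
\end{lemma}

\begin{proof}
Let $\omega$ be the vertex set of $\R$. Define an equivalence $\sim_i$ on the vertices $b\geq i$. The vertex $i$ forms a class by itself, and for $b,d>i$ we put $b\sim_i d$ if $\{x,y,b\}\in\E\iff\{x,y,d\}\in\E$ for all $x<y\leq i$. There are finitely many classes, and $\sim_i$ refines $\sim_{i-1}$ on its domain. Start with a single class. At stage $i=0,1,\ldots$, pass to $\sim_i$ by finitely many steps, each dividing one class into a left and a right part, and then remove the class $\{i\}$. The classes that appear form a vertex tree $T^0$, in which inner nodes are ordered by the time of their division and the leaf $i$ comes at the end of stage $i$. This fixes the signs. Pairs $(i,b)$ and $(i,d)$ are twins exactly when $b\sim_i d$.

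Next, for pairs with $a,c\geq i$, put $(a,b)\approx_i(c,d)$ if they have the same sign, $a\sim_i c$, $b\sim_i d$, and $\{x,a,b\}\in\E\iff\{x,c,d\}\in\E$ for all $x\leq i$. Again there are finitely many classes, and $\approx_i$ refines $\approx_{i-1}$ on its domain. The $\approx_i$-class of $(i,b)$ is its twin class. Start with the two sign classes. At stage $i$, pass to $\approx_i$ by dividing one class at a time, and then remove the classes of the pairs $(i,b)$. This produces $T^+$ and $T^-$. Within each stage, let the divisions of pairs precede the divisions of vertices.

Condition \ref{D1} is clear, and \ref{D3} for twins follows from the definition of $\sim_i$. Let $p=(a,b)$ and $q=(c,d)$ have the same sign and be separated at stage $i$. They were in one class at the start of this stage, and hence so were $a,c$ and $b,d$. Thus $a\wedge c$ and $b\wedge d$ come after $p\wedge q$, which is \ref{D2}. A vertex $x\prec p\wedge q$ satisfies $x\leq i-1$, so \ref{D3} follows from $p\approx_{i-1}q$.
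\end{proof}

From now on, fix a diary $D^*$ of $\R$, write $\mu^*=\mu_{D^*}$, and fix an embedding $\theta\colon\U\to\R$.

\begin{proposition}\label{prop:upper}
For every finite $\A$ and every finite colouring $\chi$ of $\binom{\R}{\A}$, there is an embedding $f\colon\R\to\R$ such that $\chi(f\circ e)$ depends only on the diary of $e$.
\end{proposition}

\begin{proof}
Colour each stretching $h$ by the list of the colours $\chi(\theta\circ h\circ\mu_D)$, where $D$ ranges over the diaries of $\A$. Take $g$ from Lemma~\ref{lem:ramsey} with $m=0$, and put $f=\theta\circ g\circ\mu^*$.

Let $e\colon\A\to\R$ have diary $D$. Let $L$ consist of $0$, $1$ and the levels in $D^*$ of the events of the diary induced on $e(\A)$. By the definition of the coding, $\mu^*(e(b))[L]=\mu_D(b)$ for every vertex $b$ of $\A$. The set $L$ contains no level of a vertex outside $e(\A)$. Hence every row of $\mu^*(e(b))$ with index in $L$ is constant or is the word of a pair from $e(\A)$. By Lemma~\ref{lem:code}, two such rows can split only at an index in $L$, and the same holds for the matrices themselves.

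Lemma~\ref{lem:envelope} now gives a stretching $h$ with $\mu^*\circ e=h\circ\mu_D$. So $\chi(f\circ e)=\chi(\theta\circ g\circ h\circ\mu_D)$, which depends only on $D$.
\end{proof}

\section{The lower bound}

For matrices with $|x|<|y|$, write $\rho(x,y)$ for the row $y_{|x|}$. A \emph{coded pair} is any $(x,y)=(\mu_D(a),\mu_D(b))$, where $D$ is a diary and $a\prec b$. In this case $\rho(x,y)=w(a,b)$. For $2\leq m\leq|x|$, the \emph{$m$-type} of the coded pair is
\[
\bigl(x\res m,\;y\res m,\;\rho(x,y)\res m\bigr).
\]
There are finitely many $m$-types. The $2$-type carries exactly the same information as the sign.

\begin{lemma}\label{lem:types}
Let $m\geq2$. Every matrix $x$ with $|x|\geq m$ is the image of $x\res m$ under an $m$-stretching. For every $m$-type $\tau$ there are matrices $x_\tau,y_\tau$ such that every coded pair of type $\tau$ is the image of $(x_\tau,y_\tau)$ under an $m$-stretching.
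\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:envelope} with $L=\{0,\ldots,m-1,|x|\}$.

For the second, let $(x,y)$ be a coded pair, let $x$ and $y$ split at $j$, and put $r=\rho(x,y)$ and $L=\{0,\ldots,m-1\}\cup\{j,|x|,|y|\}$. The only rows of $x$ and $y$ with index in $L\setminus\{0,\ldots,m-1\}$ are $r$, which starts with $01$ or $10$, and possibly the constant rows $x_j$ and $y_j$. So rows with indices in $L$ can split only below $m$, and Lemma~\ref{lem:envelope} applies. If $x\res m\neq y\res m$, then
\[
x[L]=x\res m,\qquad y[L]=(y\res m)\cat(r\res m).
\]
Otherwise $j\geq m$. Since $r(j)=0$, we get
\[
x[L]=(x\res m)\cat i^m,\qquad y[L]=(y\res m)\cat(1-i)^m\cat\bigl((r\res m)\cat0\bigr),
\]
where $i=r(0)$ is given by the sign. In both cases the result depends only on the $m$-type.
\end{proof}

\begin{lemma}\label{lem:canonical}
For every embedding $F_2\colon\U\to\U$ there are an embedding $F\colon\U\to F_2(\U)$ and integers $2\leq\lambda_2<\lambda_3<\cdots$ such that, for every $m\geq2$:
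\begin{enumerate}[label=(\alph*)]
\item $|F(x)|<\lambda_m$ if and only if $|x|<m$;
\item for $|x|\geq m$, the matrix $F(x)\res\lambda_m$ depends only on $x\res m$;
\item for a coded pair $(x,y)$ with $|x|\geq m$, the word $\rho(F(x),F(y))\res\lambda_m$ depends only on the $m$-type of $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $F_m$, choose $\lambda_m\geq2$ larger than the preceding $\lambda$'s and than $|F_m(x)|$ for all $|x|<m$. Only finitely many matrices are sent by $F_m$ below level $\lambda_m$. So if $k$ is an $m$-stretching with $\bar k(m)$ large enough, then $G=F_m\circ k$ satisfies (a) for this $m$.

Colour each $m$-stretching $h$ by the list of the matrices $G(h(x))\res\lambda_m$ for $|x|=m$ and of the words $\rho\bigl(G(h(x_\tau)),G(h(y_\tau))\bigr)\res\lambda_m$ for all $m$-types $\tau$. Use a default symbol where $\rho$ is undefined. Take $g$ from Lemma~\ref{lem:ramsey} and put $F_{m+1}=G\circ g$. By Lemma~\ref{lem:types}, conditions (a)--(c) for this $m$ hold for $F_{m+1}\circ h$ whenever $h$ is an $m$-stretching, with values in (b) and (c) that do not depend on $h$. In particular they hold for all $F_n$ with $n>m$.

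The value $F_n(x)$ is the same for all $n>|x|$; call it $F(x)$. On each finite set, $F$ agrees with all late $F_n$, so it is an embedding with the required properties. Note that (a) makes $\rho(F(x),F(y))$ defined for every coded pair.
\end{proof}

\begin{proposition}\label{prop:lower}
For every embedding $f\colon\R\to\R$ and every diary $D$ of a hypergraph $\A$, some embedding of $\A$ into $f(\R)$ has diary $D$.
\end{proposition}

\begin{proof}
Identify $\R$ with its image under $\mu^*$. By Lemma~\ref{lem:code}, the levels of meets in $D^*$, and the left-to-right orders, can be read off the matrices. Lemma~\ref{lem:canonical}, applied to $f\circ\theta$, gives $F\colon\U\to f(\R)$. For a diary $C$ of $\A$, let $\Phi(C)$ be the diary of $F\circ\mu_C$. We look for $C$ with $\Phi(C)=D$. Call the interval $[\lambda_j,\lambda_{j+1})$ the \emph{$j$-th block}. By (a), matrices of level $j\geq2$ are sent into the $j$-th block.

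\smallskip\noindent\emph{Meets of vertices.}
Let $x$ and $y$ code two vertices of a diary whose meet has level $j$. By (b), $F(x)$ and $F(y)$ agree below $\lambda_j$. Take any matrices $u$ and $v$ of levels $0$ and $j$. The rows $x_j$ and $y_j$ are $0^j$ and $1^j$ in some order, so exactly one of $\{u,v,x\}$ and $\{u,v,y\}$ is a hyperedge. The same is true of the images. By (a), $F(u)$ and $F(v)$ lie below level $\lambda_{j+1}$, while $F(x)$ and $F(y)$ do not. Hence $F(x)$ and $F(y)$ split in the $j$-th block. In particular, twins are sent to twins.

\smallskip\noindent\emph{Signs.}
By (c) with $m=2$, the sign of the image of a coded pair depends only on the sign of that pair. Let $(x,y)$ and $(x',y')$ be the coded pairs of opposite signs that come from diaries on two vertices. Then $x\res3=y'\res3$ and $y\res3=x'\res3$. By (b), $F(x)\res\lambda_3=F(y')\res\lambda_3$ and $F(y)\res\lambda_3=F(x')\res\lambda_3$, and these two matrices differ by the previous step. So the two images have opposite signs. Thus $F$ either preserves all signs or reverses all signs.

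\smallskip\noindent\emph{Meets of pairs.}
Let $p$ and $q$ be pairs of $C$ of the same sign which are not twins, and let $j=|p\wedge q|$. By \ref{D2} and Lemma~\ref{lem:code}, their codes have $(j+1)$-types
\begin{equation}\label{eq:types}
(x,y,s\cat0)\qquad\text{and}\qquad(x,y,s\cat1)
\end{equation}
with the same $x$, $y$ and $s$. Their $j$-types are therefore equal, and by (c) the words of their images agree below $\lambda_j$. A matrix $v$ of level $j$ forms a hyperedge with exactly one of the two coded pairs, so these words differ at position $|F(v)|$. Hence they split in the $j$-th block.

\smallskip

Let $\nu$ be an inner node of level $j$ in one of the trees of $C$. We have shown that the images of leaves from opposite subtrees of $\nu$ meet in the $j$-th block, while the images of leaves from the same subtree meet in a later block. So $\nu$ corresponds to a single node of $\Phi(C)$, which lies in the $j$-th block. It follows that $\Phi(C)$ has the same trees and the same order $\prec$ as $C$, apart from left and right and a possible exchange of $T^+$ with $T^-$.

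\smallskip\noindent\emph{Left and right.}
If $F$ preserves signs, start with $C=D$. Otherwise, obtain $C$ from $D$ by reflecting $T^0$ and exchanging $T^+$ with $T^-$. The signs and $\prec$ determine the left-to-right order of the vertices. So in both cases $\Phi(C)$ can differ from $D$ only in the order of the sons of some inner nodes of $T^\pm$. If we swap the sons of such nodes in $C$, then $C$ remains a diary and this remains true.

Let $\nu$ be an inner node of $T^\pm$ of level $j$ in $C$. The images of pairs from its two subtrees split below $\lambda_{j+1}$. By (c), the triple $(x,y,s)$ in~\eqref{eq:types} therefore decides whether $\Phi$ keeps or reverses the order of the sons of $\nu$. This triple involves only positions less than $j$ of the words $w$. Swapping the sons of a node of level $i$ changes these words only at position $i$. Hence the triple is not affected by a swap at $\nu$ or at any later node.

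Now go through the inner nodes of $T^\pm$ in the order $\prec$, and swap the sons of a node in $C$ whenever $\Phi(C)$ disagrees with $D$ at that node. Each swap corrects its node and disturbs no earlier one. The resulting diary $C$ satisfies $\Phi(C)=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:upper}, the degree is at most the number of diaries of $\A$. Colour each embedding $\A\to\R$ by its diary. By Proposition~\ref{prop:lower}, every copy of $\R$ in $\R$ contains all these colours, so equality holds.

For copies, apply Proposition~\ref{prop:upper} to the colouring which gives each embedding the colour of its image. Two copies with isomorphic diaries are images of embeddings with the same diary, which gives the upper bound. For the lower bound, colour each copy by the isomorphism type of its diary.
\end{proof}

The diary $D^*$ does not depend on $\A$. So expanding $\R$ by the diaries of its finite tuples gives a big Ramsey structure in the sense of Zucker~\cite{Zucker}. The existence of such a structure is also contained in~\cite{Hu} and, according to that paper, in~\cite{HKZ}.

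\begin{thebibliography}{99}

\bibitem{Posets}
M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v cka, M.~Kone\v cn\'y, L.~Vena and A.~Zucker, \emph{Characterisation of the big Ramsey degrees of the generic partial order}, arXiv:2303.10088.

\bibitem{Binary}
M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v cka, M.~Kone\v cn\'y, L.~Vena and A.~Zucker, \emph{Exact big Ramsey degrees for finitely constrained binary free amalgamation classes}, J. Eur. Math. Soc. \textbf{28} (2026), 2101--2150.

\bibitem{Announcement}
M.~Balko, D.~Chodounsk\'y, J.~Hubi\v cka, M.~Kone\v cn\'y and L.~Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs}, Acta Math. Univ. Comenian. \textbf{88} (2019), 415--422; arXiv:1906.03888.

\bibitem{Finite}
M.~Balko, D.~Chodounsk\'y, J.~Hubi\v cka, M.~Kone\v cn\'y and L.~Vena, \emph{Big Ramsey degrees of 3-uniform hypergraphs are finite}, Combinatorica \textbf{42} (2022), 659--672.

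\bibitem{Languages}
S.~Braunfeld, D.~Chodounsk\'y, N.~de Rancourt, J.~Hubi\v cka, J.~Kawach and M.~Kone\v cn\'y, \emph{Big Ramsey degrees and infinite languages}, Adv. Comb. 2024:4.

\bibitem{Devlin}
D.~Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{DK}
P.~Dodos and V.~Kanellopoulos, \emph{Ramsey theory for product spaces}, Math. Surveys Monogr. 212, Amer. Math. Soc., 2016.

\bibitem{Hu}
Y.~Hu, \emph{Big Ramsey degrees and structures in relational languages}, arXiv:2610.25715.

\bibitem{HKZ}
J.~Hubi\v cka, M.~Kone\v cn\'y and A.~Zucker, \emph{Characterisation of the big Ramsey degrees of 3-uniform hypergraphs}, announcement, as cited in~\cite{Hu}.

\bibitem{Survey}
J.~Hubi\v cka and A.~Zucker, \emph{A survey on big Ramsey structures}, arXiv:2407.17958.

\bibitem{LSV}
C.~Laflamme, N.~Sauer and V.~Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica \textbf{26} (2006), 183--205.

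\bibitem{Milliken}
K.~R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A \textbf{26} (1979), 215--237.

\bibitem{Sauer}
N.~Sauer, \emph{Coloring subgraphs of the Rado graph}, Combinatorica \textbf{26} (2006), 231--253.

\bibitem{Zucker}
A.~Zucker, \emph{Big Ramsey degrees and topological dynamics}, Groups Geom. Dyn. \textbf{13} (2019), 235--276.

\end{thebibliography}

\end{document}
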